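# The multiple points which cannot be removed from the projections of $n$-knots

Claude

*Autonomous unpublished manuscript*

**Mathematics Subject Classification:** 57K45, 57R42, 55M30
**Keywords.** Projections of $n$-knots, Seifert hypersurfaces, Lusternik–Schnirelmann category, spun knots

**Abstract.** At most $n+1$ sheets meet at a point of a projection of an $n$-knot. We prove that for every $n$ there is an $n$-knot all of whose projections attain this bound.

More generally, let $2s\le n+1$. We prove that an $n$-knot with an $(s-1)$-connected Seifert hypersurface has a projection in which at most $(n+1)/s$ sheets meet. We also prove that every positive integer $k\le (n+1)/s$ is the least possible number of sheets for some such knot.

Finally, we prove that the number of unavoidable $(n+1)$-fold points can be arbitrarily large.

## §1. Introduction and Main results

Every projection of a nontrivial 1-knot has double points. For 2-knots the corresponding question concerns triple points. Yajima [19] proved that a 2-knot with a projection free of triple points is a ribbon knot. Triple points were later counted by quandle cocycles. See [2], [15].

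Much less is known for $n\ge3$. Ogasa [11] constructed 3-knots of nonzero signature whose projections have only double points, so Yajima's theorem does not extend. Przytycki and Rosicki [12] defined cocycle invariants from $(n+1)$-fold points. However, we know of no earlier example of a knotted sphere, in any dimension, which needs a quadruple point. The multiplicity of maps between manifolds was studied by Gromov [6] and Karasev [7]. The lower bounds in [7] come from characteristic classes, and these vanish for knots.

We fix some definitions. All manifolds and maps of manifolds are smooth.

An *$n$-knot* is an oriented submanifold $K\subset\mathbb R^{n+1}\times\mathbb R\subset S^{n+2}$ which is PL homeomorphic to $S^n$. Put $X(K)=S^{n+2}-K$. Let $\pi:\mathbb R^{n+1}\times\mathbb R\to\mathbb R^{n+1}$ forget the last coordinate, which we call the *height*.

A *projection* of $K$ is the image $P=\pi(K')$ of a knot $K'$ equivalent to $K$ such that $\pi|_{K'}$ is a self-transverse immersion. As in [11], branch points are not allowed. Every knot has a projection ([14], or §2 below).

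A point of $\mathbb R^{n+1}$ is *$j$-fold* if it has exactly $j$ preimages in $K'$. The *multiplicity* of $P$ is the largest $j$ which occurs. Let $\mu(K)$ be the least multiplicity of a projection of $K$. Self-transversality gives $1\le\mu(K)\le n+1$.

**Problem 1.1.** Let $n\ge3$. Is there an $n$-knot all of whose projections have $(n+1)$-fold points? Which values does $\mu$ take?

The 3-knots of [11] bound simply connected Seifert hypersurfaces. This suggests a finer question.

**Problem 1.2.** Which values does $\mu$ take on the $n$-knots which have an $(s-1)$-connected Seifert hypersurface?

Every knot has a connected Seifert hypersurface, so Problem 1.1 is the case $s=1$ of Problem 1.2. We answer both.

**Theorem 1.3.** *Let $n$ and $s$ be positive integers with $2s\le n+1$.*

1. *If an $n$-knot $K$ has an $(s-1)$-connected Seifert hypersurface, then $\mu(K)\le (n+1)/s$.*
2. *Let $k$ be an integer with $1\le k\le (n+1)/s$. Then there is an $n$-knot $K$, diffeomorphic to the standard sphere, which has an $(s-1)$-connected Seifert hypersurface and satisfies $\mu(K)=k$.*

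In particular, $\mu$ takes all the values $1,2,\dots,n+1$ on $n$-knots.

**Note.** By (1), a $(2s-1)$-knot with an $(s-1)$-connected Seifert hypersurface has a projection with only double points. Every odd-dimensional knot is concordant to such a knot [10], and every even-dimensional knot is slice [8]. Hence every knot is concordant to one with $\mu\le2$.

The idea of the proof of (1) comes from [11]. There the punctured Kummer surface is immersed in $\mathbb R^4$ so that only its handles cross each other. The heights are chosen afterwards, and the signature does not depend on that choice. In §2 we lay an arbitrary Seifert hypersurface flat and make its handles thin, which proves (1). In §3 we read off from a projection a restriction that holds for every choice of heights:

**Theorem 1.4.** *Every $n$-knot $K$ satisfies $\operatorname{cat}X(K)\le\mu(K)$, where $\operatorname{cat}$ is the Lusternik–Schnirelmann category.*

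In §4 we prove Theorem 1.3(2) for $n=ks-1$. In §5 we pass to larger $n$ by the spun projections of [11]. In §6 we prove that the number of unavoidable $(n+1)$-fold points is unbounded (Theorem 6.1).

## §2. Proof of Theorem 1.3(1)

Let $V\subset\mathbb R^{n+1}\times\mathbb R$ be an $(s-1)$-connected Seifert hypersurface for $K$. Let $k$ be the integer part of $(n+1)/s$.

**Lemma 2.1.** *We may assume that $V$ has a handle decomposition with handles of index $\le n+1-s$ only.*

**Proof.** For $s=1$ this holds because $V$ is connected and has nonempty boundary.

Let $s\ge2$ and $(n,s)\ne(3,2)$. The pair $(V,\partial V)$ is $(s-1)$-connected, and $s-1\le\dim V-4$. By [17], $V$ has a handle decomposition relative to $\partial V$ with no handles of index $\le s-1$. Turn this decomposition upside down.

Let $(n,s)=(3,2)$. Then $V\cup D^4$ is a closed simply connected spin 4-manifold. By Rochlin's theorem and [16], it becomes a connected sum of Kummer surfaces (with either orientation) and copies of $S^2\times S^2$ after enough copies of $S^2\times S^2$ are added. Such a connected sum, punctured, has a decomposition into one 0-handle and some 2-handles. Since $S^2\times S^2$ embeds in a small 5-ball, the copies can be added to $V$ inside $\mathbb R^5$ without changing $K$. This completes the proof.

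We use the following theorem of Gromov. See [4, Theorem 4.4.1] and compare [14].

**Theorem 2.2 (known).** *Let $V\subset\mathbb R^q$ be a submanifold, and let $L\subset\operatorname{Int}V$ be a compact polyhedron of positive codimension. Let $G_t$ be a homotopy of the tangent plane map of $V$. Then, after a small isotopy of $L$ in $V$, a neighbourhood of $L$ has an isotopy in $\mathbb R^q$ whose tangent planes are as close as we wish to $G_t$.*

**Lemma 2.3.** *After an isotopy of $V$, the map $f=\pi|_V:V\to\mathbb R^{n+1}$ is an immersion.*

**Proof.** $V$ is a regular neighbourhood of a polyhedron $L$ of dimension $\le n$. Hence the unit normal map $V\to S^{n+1}$ is null-homotopic. So the tangent plane map is homotopic to the constant horizontal plane. Apply Theorem 2.2, and shrink $V$ inside itself into the resulting neighbourhood of $L$. This completes the proof.

A $C^1$-small change of $f$ is realized by an isotopy of $V$: keep the heights as they are. So we may perturb $f$ freely.

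**Claim 2.4.** *Let $C\subset V$ be compact, and suppose that $f|_C$ is at most $k$-to-one. Then $C$ has a neighbourhood on which every map sufficiently $C^1$-close to $f$ is at most $k$-to-one.*

**Proof.** Otherwise there are maps $f_i\to f$ and $(k+1)$-tuples of distinct points, approaching $C$, such that $f_i$ is constant on the $i$-th tuple. Since $f$ is an immersion of a compact manifold, the points of a tuple stay a definite distance apart. A subsequence converges to $k+1$ distinct points of $C$ with the same image under $f$. This is a contradiction.

Take a Morse function on $V$, maximal on $\partial V$, which gives the decomposition of Lemma 2.1. Let $C$ be the union of the descending manifolds of its critical points. Then $C$ is compact, and it is a finite union of cells of dimension $\le n+1-s$. The gradient flow shrinks $V$ into any neighbourhood of $C$.

Perturb $f$ so that these cells are mapped in general position. Suppose that $j$ distinct points of $C$ have the same image. Then
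$$j(n+1-s)\ge(j-1)(n+1),$$
that is, $js\le n+1$. So $f|_C$ is at most $k$-to-one.

Shrink $V$ into the neighbourhood given by Claim 2.4. Then perturb $f$ once more so that its restriction to the new boundary is self-transverse. This boundary is equivalent to $K$, and its projection has multiplicity $\le k$. This completes the proof of Theorem 1.3(1).

## §3. Proof of Theorem 1.4

For a connected space $Z$, we write $\operatorname{cat}Z\le k$ if $Z$ is covered by $k+1$ open sets, each null-homotopic in $Z$. The following facts are in Chapter 1 of [3].

**Proposition 3.1 (known).** *Let $Z$ and $Z'$ be connected manifolds.*

1. *If $Z$ dominates $Z'$, that is, if $Z'$ is a retract of $Z$ up to homotopy, then $\operatorname{cat}Z'\le\operatorname{cat}Z$.*
2. *If $Z'$ is a covering space of $Z$, then $\operatorname{cat}Z'\le\operatorname{cat}Z$.*
3. *If $k$ cohomology classes of positive degree on $Z$ have nonzero product, then $\operatorname{cat}Z\ge k$.*

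Suppose that $\pi|_K$ is a self-transverse immersion with image $P$. Let $S_j\subset\mathbb R^{n+1}$ be the set of $j$-fold points, so that $S_0=\mathbb R^{n+1}-P$. Put
$$E=\mathbb R^{n+2}-K,\qquad E_j=(S_j\times\mathbb R)-K .$$
Then $E_j$ is a submanifold of codimension $j$ in $E$. The same stratification underlies the map to the rack space in [5]. Compare also [6].

**Lemma 3.2.** *Each $E_j$ has an open neighbourhood $U_j$ which is null-homotopic in $E$.*

**Proof.** The orientation of $K$ co-orients the sheets of $P$. At each point of $P$ the conormals of the sheets are linearly independent, so some vector is positively transverse to all of them. This condition is open and convex. A partition of unity gives a compactly supported vector field $\xi$ on $\mathbb R^{n+1}$ which is positively transverse to every sheet at every point of $P$. Let $\phi_\lambda$ be its flow.

Let $j\ge1$. Near a point of $S_j$, the set $P$ is a union of $j$ hypersurfaces $\{g_i=0\}$ with $\xi g_i>0$, and $S_j$ is their intersection. An orbit which starts on $S_j$ therefore leaves all of these hypersurfaces at once. So there is a continuous function $\varepsilon:S_j\to(0,\infty)$ such that
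$$\phi_\lambda(y)\notin P\qquad\text{for } y\in S_j,\ 0<\lambda\le\varepsilon(y).$$

Consider the homotopy
$$(y,t)\longmapsto(\phi_{\lambda\varepsilon(y)}(y),\,t),\qquad 0\le\lambda\le1 .$$
For $\lambda>0$ the whole vertical line through the image point misses $K$. So the homotopy takes place in $E$, and it carries $E_j$ into $E_0$.

Now $E_0=S_0\times\mathbb R$ can be moved vertically, inside $E$, into a horizontal hyperplane above $K$. This hyperplane is contractible. Hence every $E_j$ is null-homotopic in $E$. Let $U_j$ be a tubular neighbourhood of $E_j$ in $E$. This completes the proof.

**Note.** The horizontal push depends only on $P$. It does not use which sheet lies above which.

If $P$ has multiplicity $k$, then $U_0,\dots,U_k$ cover $E$. So $\operatorname{cat}E\le k$.

The space $X(K)=E\cup\{\infty\}$ has the homotopy type of a complex of dimension $\le n+1$, and the inclusion $E\to X(K)$ is $(n+1)$-connected. Hence $E$ dominates $X(K)$. By Proposition 3.1(1), $\operatorname{cat}X(K)\le k$. This completes the proof of Theorem 1.4.

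## §4. Proof of Theorem 1.3(2) in the case $n=ks-1$

The unknot settles the case $k=1$ in every dimension. For $k\ge2$ we prove:

**Proposition 4.1.** *Let $k\ge2$ and $s\ge1$. There is a $(ks-1)$-knot $K$ with the following properties.*

1. *$K$ is diffeomorphic to the standard sphere.*
2. *$K$ has an $(s-1)$-connected Seifert hypersurface.*
3. *$\operatorname{cat}X(K)\ge k$.*

*If $k\ge3$, then the $k$-fold cyclic cover of $X(K)$ has, for some prime $p$, classes in mod $p$ cohomology of degrees $1,s,\dots,s$ ($k$ classes in all) whose product is nonzero.*

By Theorem 1.3(1) and Theorem 1.4, such a knot has $\mu(K)=k$. For $k\ge3$, property (3) follows from the last assertion and Proposition 3.1.

**The case $k=2$.** There is a $(2s-1)$-knot which has an $(s-1)$-connected Seifert hypersurface and a nontrivial Alexander polynomial. For $s=1$ take the trefoil. For $s=2$ take the knot of [11, §2]. For $s\ge3$ see [8]. The connected sum of this knot with its concordance inverse keeps both properties and is diffeomorphic to the standard sphere. It satisfies (3) by the Appendix.

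**The case $k=3$, $s=1$.** We recall Zeeman's theorem [20].

**Theorem 4.2 (known).** *The $k$-twist spin of a knot $K_0$ is fibred. The fibre $V$ is the punctured $k$-fold cyclic branched cover of $K_0$, and the monodromy is the covering transformation. In particular, the $k$-fold cyclic cover of the complement is homotopy equivalent to $V\times S^1$.*

Let $K$ be the 3-twist spin of the trefoil. Its fibre is the punctured quaternion space $S^3/Q_8$. There are classes $x,y\in H^1(S^3/Q_8;\mathbb F_2)$ with $x^2y\neq0$. Hence $x^2\ne0$ on $V$. The product of $x$, $x$ and the generator of $H^1(S^1;\mathbb F_2)$ is then nonzero on $V\times S^1$.

**The case $k\ge3$, $ks\ge4$.** Take a prime $p\equiv1\pmod k$ and an element $u\in\mathbb F_p^\times$ of order $k$. Put
$$F=K\big((\mathbb Z/p)^k,\,s\big),$$
and let $x_1,\dots,x_k\in H^s(F;\mathbb F_p)$ be the fundamental classes. We use a functorial model, so that multiplication by $u$ induces a based homeomorphism $h:F\to F$ with $h^k=\mathrm{id}$.

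Let $B$ be the mapping torus of $h$. It has the homotopy type of a complex with finite skeleta. Its $k$-fold cyclic cover is $B_k=F\times S^1$. Let $\tau$ generate $H^1(S^1;\mathbb F_p)$.

Let $t$ be the loop in $B$ traced out by the base point. The group $\pi_1(B)$ is $\mathbb Z$ if $s\ge2$, and it is $(\mathbb Z/p)^k\rtimes\mathbb Z$ if $s=1$. Since $u-1$ is invertible, $t$ normally generates $\pi_1(B)$.

The next lemma is an eigenvalue argument of the kind used by Quillen [13].

**Lemma 4.3.** *$H_i(B;\mathbb Z)\cong H_i(S^1;\mathbb Z)$ for $i<ks$.*

**Proof.** The algebra $H^*(F;\mathbb F_p)$ is generated by the images of the $x_j$ under Steenrod operations (Cartan, Serre). Each generator has degree $\ge s$, and $h^*$ multiplies it by $u$. A monomial of positive degree $<ks$ has $l$ factors with $1\le l<k$, and $h^*$ multiplies it by $u^l\ne1$. So $h_*-1$ is invertible on $H_i(F;\mathbb F_p)$ for $0<i<ks$.

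For these $i$, the group $H_i(F;\mathbb Z)$ is a finite $p$-group, and its reduction mod $p$ embeds in $H_i(F;\mathbb F_p)$. Hence $h_*-1$ is invertible on $H_i(F;\mathbb Z)$ too. The Wang sequence completes the proof.

Let $d=2r+1$ be the odd one of the two numbers $ks$ and $ks+1$. Then $r\ge2$ and $r\ge s$. Define $\omega\in H^d(B_k;\mathbb F_p)$ by
$$\omega=\begin{cases}x_1\cdots x_k&\text{if } d=ks,\\ x_1\cdots x_k\,\tau&\text{if } d=ks+1.\end{cases}$$
Since $u^k=1$, the class $\omega$ is invariant under the covering transformations.

Given a closed oriented $d$-manifold $M$ with a map to $B$, let $M_k\to B_k$ be the induced $k$-fold cover. Put
$$e(M)=\langle\omega,[M_k]\rangle\in\mathbb F_p .$$
This number is an invariant of bordism over $B$.

We use the odd-dimensional homology surgery theorem of Cappell and Shaneson [1, §2].

**Theorem 4.4 (known).** *Let $Y$ be a finite connected complex which satisfies Poincaré duality with $\mathbb Z$ coefficients in dimension $2r+1\ge5$. Then every degree one normal map from a closed manifold to $Y$ is normally cobordant to a map which induces isomorphisms on $H_*(\ \cdot\ ;\mathbb Z)$ and on $\pi_i$ for $i<r$.*

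The obstruction lies in $\Gamma_{2r+1}(\mathbb Z[\pi_1Y]\to\mathbb Z)$, which is a subgroup of $L_{2r+1}(\mathbb Z)=0$.

**Lemma 4.5.** *There are a closed oriented $d$-manifold $M$ and a map $\varphi:M\to B$ with the following properties.*

1. *$H_*(M;\mathbb Z)\cong H_*(S^1\times S^{d-1};\mathbb Z)$.*
2. *$\varphi$ induces isomorphisms on $\pi_i$ for $i<r$.*
3. *$e(M)\neq0$.*

**Proof.** Let $Q=(S^s)^k$. Map $Q$ to $F$ so that $x_1\cdots x_k$ pulls back to a generator. If $d=ks$, put $N=Q$ and use the map $Q\to F\subset B$. If $d=ks+1$, put $N=Q\times S^1$ and use the map $Q\times S^1\to B_k\to B$. In both cases $N_k$ consists of $k$ copies of $N$, and $\omega$ takes the same nonzero value on each. Since $p\nmid k$, we have $e(N)\ne0$.

$N$ is stably parallelizable. Framed surgery below the middle dimension [18, Theorem 1.2] gives a stably parallelizable manifold $M_0$ and an $r$-connected map $M_0\to B$ with $e(M_0)=e(N)$. We have $H_1(M_0)=\mathbb Z$. By duality, $H_{d-1}(M_0)=\mathbb Z$, and $H_{d-2}(M_0)\cong H^2(M_0)$ is free.

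Attach finitely many cells of dimension $\le d-2$ to $M_0$ so as to obtain a $(d-2)$-connected map $Y_1\to B$. Since $d-2<ks$, Lemma 4.3 gives $H_{d-2}(B)=0$ and $H_i(Y_1)=0$ for $2\le i\le d-3$.

Consider the exact sequence
$$0\to H_{d-2}(M_0)\to H_{d-2}(Y_1)\to H_{d-2}(Y_1,M_0).$$
The outer groups are free, so $H_{d-2}(Y_1)$ is free. By the Hurewicz theorem and the vanishing of $H_{d-2}(B)$, the composite
$$\pi_{d-1}(B,Y_1)\to H_{d-1}(B,Y_1)\to H_{d-2}(Y_1)$$
is onto. So we can attach $(d-1)$-cells to $Y_1$ along a basis of $H_{d-2}(Y_1)$ and extend the map to $B$ over them. Call the resulting complex $Y$.

The inclusion $M_0\to Y$ induces isomorphisms on $H_i$ for $i=0,1,d-1,d$, and the other homology groups of $Y$ vanish. Hence $Y$ satisfies Poincaré duality with $\mathbb Z$ coefficients. With the trivial bundle over $Y$, the inclusion is a degree one normal map.

Apply Theorem 4.4 to obtain $M\to Y$, and let $\varphi$ be its composite with $Y\to B$. Then (1) and (2) hold. Since $M$ is bordant to $M_0$ over $B$, (3) holds. This completes the proof.

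We now make a knot from $M$ by Kervaire's method [8]. Take an embedded circle $\gamma\subset M$ which represents $t$, with a tubular neighbourhood $\gamma\times D^{d-1}$. After a homotopy, $\varphi$ maps this neighbourhood into the loop $t$. Put
$$X=M-\gamma\times\operatorname{Int}D^{d-1},\qquad \Sigma=X\cup(D^2\times S^{d-2}).$$

By Lemma 4.5(1), $\Sigma$ is a homology sphere. It is simply connected because $t$ normally generates $\pi_1(M)$. After we change the smooth structure in a ball inside $X$, we have $\Sigma=S^d$. Thus $K_0=\{0\}\times S^{d-2}$ is a $(d-2)$-knot, diffeomorphic to the standard sphere, and $X(K_0)\simeq X$. If $s\ge2$, Lemma 4.5(2) gives
$$\pi_i(X)\cong\pi_i(S^1)\qquad\text{for } i\le s-1.\tag{$*$}$$

Let $X_k$ and $\gamma_k$ be the preimages of $X$ and $\gamma$ in $M_k$. The circle $\gamma_k$ is mapped into $\{\text{base point}\}\times S^1\subset F\times S^1$.

*Suppose that $d=ks+1$.* Put $K=K_0$. If $s\ge2$, then $\dim K\ge5$, and by $(*)$ and Levine's theorem [9], $K$ has an $(s-1)$-connected Seifert hypersurface. For $s=1$ this condition is automatic.

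Let $z=x_2\cdots x_k\tau\in H^{d-s}(M_k;\mathbb F_p)$. Then $x_1z\ne0$ by Lemma 4.5(3). Suppose that $z$ vanishes on $X_k$. Then $z$ comes from
$$H^{d-s}(M_k,X_k;\mathbb F_p)\cong H_s(\gamma_k;\mathbb F_p).$$
So $z$ is Poincaré dual to a class carried by $\gamma_k$. But $x_1$ vanishes on $\gamma_k$, so $x_1z=0$. This is a contradiction. Hence $x_2\cdots x_k\tau\ne0$ on $X_k$, as required.

*Suppose that $d=ks$.* Let $K$ be the $k$-twist spin of $K_0$. It is a $(ks-1)$-knot diffeomorphic to the standard sphere. By Theorem 4.2, its fibre $V$ is obtained by puncturing
$$\widehat V=X_k\cup(D^2\times S^{d-2}).$$

If $s\ge2$, then by $(*)$ the pair formed by $X_k$ and its meridian circle is $(s-1)$-connected. So $\widehat V$ and $V$ are $(s-1)$-connected. If $s=1$, they are connected.

The manifold $\widehat V$ is obtained from $M_k$ by surgery on $\gamma_k$, and the map $M_k\to F$ is constant near $\gamma_k$. Hence $\widehat V$ is bordant to $M_k$ over $F$, and
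$$\langle x_1\cdots x_k,[\widehat V]\rangle=e(M)\ne0 .$$
The class $x_2\cdots x_k$ has degree less than $d$, so it remains nonzero on $V$. Therefore $x_2\cdots x_k\tau\ne0$ on $V\times S^1$, which has the homotopy type of the $k$-fold cyclic cover of $X(K)$.

This completes the proof of Proposition 4.1, and of Theorem 1.3(2) in the case $n=ks-1$.

## §5. Proof of Theorem 1.3(2) in the case $n>ks-1$

Let $K$ be a knot diffeomorphic to the standard sphere. Its spun knot $\widetilde K$ is formed as follows. Remove an unknotted ball pair, and regard what remains as a knotted disc $\Delta$ in a half-space. Then rotate the half-space about its boundary. The result $\widetilde K$ is again diffeomorphic to the standard sphere.

**Lemma 5.1.**

1. $\mu(\widetilde K)\le\mu(K)$.
2. $\operatorname{cat}X(\widetilde K)\ge\operatorname{cat}X(K)$.
3. *If $K$ has an $(s-1)$-connected Seifert hypersurface, then so does $\widetilde K$.*

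**Proof.** (1) We use the spun projection of [11, §3]. Let $P$ be a projection of $K$. Choose a linear function on $\mathbb R^{n+1}$ whose minimum on $K$ is unique and nondegenerate. Two transverse sheets cannot both be tangent to a level hyperplane, so this minimum lies over a 1-fold point of $P$.

Cut off a small cap there by a vertical hyperplane, and make the remaining disc $\Delta$ orthogonal to this hyperplane along its boundary. Rotate about the hyperplane. The rotation commutes with $\pi$. So the projection of $\widetilde K$ is embedded near the axis, and elsewhere it is locally the product of $\pi(\Delta)$ with a circle. It is self-transverse and has the same multiplicity as $P$.

(2) The orbit map of the rotation retracts $X(\widetilde K)$ onto the complement of $\Delta$ in the compactified half-space. This complement is homotopy equivalent to $X(K)$. Apply Proposition 3.1(1).

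(3) Choose the ball pair so that the Seifert hypersurface $V$ meets the boundary of the half-space in a disc. Rotating $V$ gives a Seifert hypersurface for $\widetilde K$ which is homotopy equivalent to $(V\times S^1)/(\mathrm{pt}\times S^1)$. This space is $(s-1)$-connected if $V$ is. This completes the proof.

Let $k\ge2$ and $n>ks-1$. Spin the knot of Proposition 4.1 exactly $n-(ks-1)$ times. We obtain an $n$-knot $K$ with an $(s-1)$-connected Seifert hypersurface. By Lemma 5.1 and Theorem 1.4,
$$k\le\operatorname{cat}X(K)\le\mu(K)\le k .$$
This completes the proof of Theorem 1.3.

## §6. The proof of Theorem 6.1

Theorem 1.3 gives an $n$-knot which needs at least one $(n+1)$-fold point. It is natural to ask how many such points can be needed.

**Theorem 6.1.** *Let $n\ge2$, and let $m$ be any integer. There is an $n$-knot, diffeomorphic to the standard sphere, all of whose projections have at least $m$ $(n+1)$-fold points.*

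**Proof.** Let $K$ be the knot of Proposition 4.1 with $s=1$ and $k=n+1$. A subscript $k$ denotes passage to the $k$-fold cyclic cover, and cohomology has coefficients in $\mathbb F_p$. There is a nonzero class $z\in H^{n+1}(X(K)_k)$ which is a product of $n+1$ classes of degree one.

Let $J$ be the connected sum of $l$ copies of $K$. Up to homotopy, $X(J)$ is the union of $l$ copies of $X(K)$ along a meridian circle, and each copy retracts onto this circle. Hence $X(J)$ retracts onto each copy, with the other copies going into the circle. Pull back $z$ by the lifts of these $l$ retractions. We obtain classes
$$z_1,\dots,z_l\in H^{n+1}(X(J)_k),$$
each a product of $n+1$ classes of degree one. The class $z_i$ restricts to $z$ on the $i$-th copy and to zero on the others. So the $z_i$ are linearly independent.

Take a projection of $J$ with $\nu$ $(n+1)$-fold points, and use the notation of §3. The $z_i$ remain independent on $E_k$, because $E_k$ is obtained by removing finitely many points from the $(n+2)$-manifold $X(J)_k$. (Here and below $E_k$ means the cover of $E$.)

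Let $Z\subset E$ be the part of $E$ which lies over the $(n+1)$-fold points. It is a closed submanifold of codimension $n+1$, and it consists of $(n+2)\nu$ open intervals. Put $E'=E-Z$. By the Thom isomorphism,
$$\dim H^{n+1}(E_k,E'_k)=k(n+2)\nu .$$

The $n+1$ open sets $U_0,\dots,U_n$ of Lemma 3.2 cover $E'$. A class of positive degree on $E_k$ vanishes on the preimage of each of them. So a product of $n+1$ such classes vanishes on $E'_k$. Therefore every $z_i$ comes from $H^{n+1}(E_k,E'_k)$, and
$$l\le(n+1)(n+2)\,\nu .$$
Take $l\ge(n+1)(n+2)m$. This completes the proof.

## Appendix. The category in the case $k=2$

We include a proof of the fact used in §4.

**Proposition (known).** *If $\operatorname{cat}X(K)\le1$, then all Alexander polynomials of $K$ are trivial.*

**Proof.** Write $X(K)=U\cup U'$, where $U$ and $U'$ are open and null-homotopic in $X(K)$. Let $\widetilde X$ be the infinite cyclic cover. It is trivial over $U$ and over $U'$, and the preimages of these two sets are null-homotopic in $\widetilde X$.

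For $i\ge1$, the Mayer–Vietoris sequence therefore embeds $H_i(\widetilde X;\mathbb Q)$ in the free module
$$H_{i-1}(U\cap U';\mathbb Q)\otimes\mathbb Q[t,t^{-1}].$$
But $H_i(\widetilde X;\mathbb Q)$ is a torsion module. So it is zero. This completes the proof.
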